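\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\STP}{\operatorname{ST^+}}

\begin{document}

\title[Minimal matrix groups and Fermat primes]{Minimality of matrix groups and Fermat primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Megrelishvili and Shlossberg. The first says that the group $\STP(n,\K)$ of upper triangular matrices of determinant one over a local field $\K$ is minimal. The second says that an odd prime $p$ is a Fermat prime exactly when $\SL(p-1,\Q)$ is minimal in the $p$-adic topology, and exactly when $\SL(p-1,\Q(i))$ is minimal.

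Both follow from one commutator identity and a rescaling argument. We use no induction on $n$, no decomposition of the group and no earlier result on minimal groups. The argument works in every characteristic, and it also gives the criteria for minimality and total minimality of $\SL(n,\F)$ over subfields $\F$ of local fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hausdorff topological group is \emph{minimal} \cite{Doitch,S71} if no Hausdorff group topology on it is strictly coarser than the given one. It is \emph{totally minimal} \cite{DP} if all its Hausdorff quotients are minimal. Compact groups have both properties, and so do many noncompact matrix groups; see the survey \cite{DM14}.

For a topological field $\F$ we deal with the following groups:
\begin{itemize}
\item $\SL(n,\F)$, with the topology of entrywise convergence;
\item $\STP(n,\F)$, its subgroup of upper triangular matrices;
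\item $\PSL(n,\F)$, the quotient of $\SL(n,\F)$ by its center.
\end{itemize}

\subsection{Main results}

Megrelishvili and Shlossberg \cite[Theorem 3.19]{MS} proved that $\STP(n,\K)$ is minimal when $\K$ is a local field of characteristic different from $2$. Theorem \ref{t:triangular} below gives this in all characteristics, and for every closed group between $\STP(n,\K)$ and $\SL(n,\K)$.

The same argument yields their criteria \cite[Proposition 5.1 and Theorem 4.7]{MS} for $\SL(n,\F)$ over a subfield $\F$ of a local field (Theorems \ref{t:min} and \ref{t:total}). The first criterion leads in a few lines to their characterization of Fermat primes, that is, primes of the form $2^{2^r}+1$.

\begin{theorem}[{\cite[Theorem 5.5]{MS}}]\label{t:fermat}
Let $p$ be an odd prime, let $\tau_p$ be the $p$-adic topology on $\Q$, and give $\Q(i)$ the topology induced from $\C$. The following are equivalent:
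\begin{enumerate}
\item $p$ is a Fermat prime;
\item $\SL(p-1,(\Q,\tau_p))$ is minimal;
\item $\SL(p-1,\Q(i))$ is minimal.
\end{enumerate}
\end{theorem}

Everything rests on Proposition \ref{p:key}, whose idea is as follows. Let $g_\alpha$ tend to the identity in a coarser Hausdorff group topology, and let $u=s^{-1}I+tE$ be an element of the group, where $E$ is an idempotent of rank one. Then
\[
[g_\alpha,u]=I+t\,(g_\alpha Eg_\alpha^{-1}-E)\,u^{-1}.
\]
If $g_\alpha Eg_\alpha^{-1}-E$ does not tend to $0$, we can adjust $t$ so that these commutators stay in a compact set missing $I$. This is impossible in a closed matrix group, because they tend to $I$ in the coarser topology. Hence $g_\alpha Eg_\alpha^{-1}\to E$, and the last columns of these matrices determine $g_\alpha$ up to a root of unity.

For $\STP(n,\K)$ we need only the absolute value and the local compactness of $\K$. For subfields we also use the classical description of the normal subgroups of $\SL(n,\K)$, as is done in \cite{MS}.

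\subsection{Some known results}

Remus and Stoyanov \cite{RS} showed that $\SL(n,\R)$ is totally minimal. Bader and Gelander \cite{BG} obtained this for semisimple groups over all local fields, using the Cartan decomposition and the Mautner phenomenon. Bader and Leibtag \cite{BL} proved that a connected algebraic group over a local field of characteristic zero is minimal if and only if its center is compact. This contains Theorem \ref{t:triangular} in characteristic zero. They treat solvable groups first and then pass to the general case through a cocompact solvable subgroup. Their method also applies to semisimple groups in positive characteristic.

The proof in \cite{MS} begins with $n=2$. It handles the unitriangular subgroup by an induction through Heisenberg groups, and the diagonal subgroup by a t-exact system of actions. These pieces are assembled with Merson's Lemma and a three-space theorem. The Iwasawa decomposition then gives $\SL(n,\K)$, and the Minimality Criterion \cite{B} gives the results for subfields. Further arithmetic applications appear in \cite{Sh}.

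Several of our ingredients are borrowed. Rescaling a large vector into a compact annulus is the usual way to prove that $\K^n$ has only one Hausdorff vector topology. Bader and Leibtag \cite[Section 2]{BL} apply it to the minimality of $\K^n\rtimes\K^\times$, and this is the closest precursor of our argument. Conjugating small elements by large ones is familiar from the Mautner phenomenon, and commutators are used in \cite{MS} for $n=2$. Lemmas \ref{l:L} and \ref{l:nonmin} are the standard arguments behind the Minimality Criterion, and the final deduction of Theorem \ref{t:fermat} follows \cite{MS}. Our contribution is to apply the rescaling to $g_\alpha Eg_\alpha^{-1}-E$. This controls all entries of $g_\alpha$ at once, so the passage through subgroups and quotients is no longer needed.

\section{Preliminaries}

A \emph{local field} $\K$ is a non-discrete locally compact Hausdorff field. Its topology comes from an absolute value $|\cdot|$, and closed bounded subsets of $\K^d$ are compact. We write $\|X\|=\max_{i,j}|X_{ij}|$ for a matrix $X$, denote the matrix units by $E_{ij}$, and put $[g,h]=ghg^{-1}h^{-1}$. The usual topology on matrices is called $\tau$. Limits and closures refer to $\tau$ unless another topology is named.

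An infinite subfield $\F$ of a local field contains an element $\pi$ with $0<|\pi|<1$. Otherwise $\F$ would be an infinite bounded set with all mutual distances equal to $1$, contrary to compactness. The closure $\K$ of $\F$ is therefore a local field. Moreover, $\SL(n,\F)$ is dense in $\SL(n,\K)$, since the latter is generated by the matrices $I+aE_{ij}$ with $i\ne j$ and $a\in\K$.

\subsection{Roots of unity}

Let $\mu_n(\K)$ be the finite cyclic group of $n$-th roots of unity in $\K$. The center of $\SL(n,\K)$ is $Z=\{\zeta I:\zeta\in\mu_n(\K)\}$. The following form of the Jordan--Dickson theorem is needed only in Section \ref{s:SL}.

\begin{fact}[{see \cite[Section 3.2]{RO}}]\label{f:JD}
If $\K$ is an infinite field and $n\ge2$, then every proper normal subgroup of $\SL(n,\K)$ is contained in $Z$.
\end{fact}

\subsection{The limit group of a coarser topology}

Let $\K$ be a local field, $G$ a subgroup of $\SL(n,\K)$, and $\sigma\subseteq\tau|_G$ a group topology on $G$, not necessarily Hausdorff. A net in $G$ is \emph{$\sigma$-null} if it converges to $I$ in $\sigma$. Put
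\[
L(\sigma)=\bigcap_U\overline U,
\]
where $U$ runs over the $\sigma$-neighborhoods of $I$ and the closures are taken in $\SL(n,\K)$. If a $\sigma$-null net has a $\tau$-limit, that limit lies in $L(\sigma)$.

\begin{lemma}\label{l:L}
The set $L(\sigma)$ is a normal subgroup of $\overline G$, and $L(\sigma)\cap G$ is the $\sigma$-closure of $\{I\}$. In particular, $L(\sigma)\cap G=\{I\}$ if $\sigma$ is Hausdorff.
\end{lemma}

\begin{proof}
Write $L=L(\sigma)$; clearly $I\in L\subseteq\overline G$. Given $U$, choose a $\sigma$-neighborhood $V$ of $I$ with $VV^{-1}\subseteq U$. Then $LL^{-1}\subseteq\overline U$, so $L$ is a subgroup. Conjugation by an element of $G$ permutes the sets $U$ and hence preserves $L$. Since $L$ is closed, it is normalized by $\overline G$ as well. Finally, the $\sigma$-closed neighborhoods $U$ form a base at $I$. They satisfy $\overline U\cap G=U$, and their intersection is the $\sigma$-closure of $\{I\}$.
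\end{proof}

\section{Minimality of $\STP(n,\K)$}

\begin{proposition}\label{p:key}
Let $\F$ be an infinite subfield of a local field $\K$, let $n\ge2$, and let $G$ be a group with $\STP(n,\F)\le G\le\SL(n,\K)$. Suppose that $\sigma\subseteq\tau|_G$ is a group topology for which $L(\sigma)$ is finite. Then every $\sigma$-null net has a subnet converging to a point of $L(\sigma)$. In particular, if $L(\sigma)=\{I\}$, then $\sigma=\tau|_G$.
\end{proposition}

\begin{proof}
Fix $\pi\in\F$ with $0<|\pi|<1$. For $k\ge1$ put
\[
s_k=1+\pi^k,\qquad t_k=s_k^{\,n-1}-s_k^{-1}.
\]
Write $(1+x)^n-1=x^mq(x)$ in $\F[x]$, with $m\ge1$ and $q(0)\neq0$. Then $t_k=\pi^{km}q(\pi^k)/s_k$, so $t_k\to0$ and $|t_{k+1}/t_k|\to|\pi|^m$. After dropping finitely many terms and renumbering, we have a constant $c>0$ such that
\begin{equation}\label{e:slow}
|t_{k+1}|\ge c\,|t_k|>0\qquad\text{for all }k\ge1.
\end{equation}

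Let $(g_\alpha)$ be a $\sigma$-null net. Let $E$ be either $E_{nn}$ or $E_{nn}+E_{jn}$ with $j<n$. We claim that
\[
D_\alpha:=g_\alpha Eg_\alpha^{-1}-E\longrightarrow0.
\]
The matrix $u_k=s_k^{-1}I+t_kE$ is upper triangular with diagonal $(s_k^{-1},\dots,s_k^{-1},s_k^{\,n-1})$, so it belongs to $G$. As $u_k\to I$, the set $S=\{I,u_1,u_2,\dots\}$ is a compact subset of $G$. From $g_\alpha u_kg_\alpha^{-1}=u_k+t_kD_\alpha$ we get
\begin{equation}\label{e:comm}
[g_\alpha,u_k]=I+t_kD_\alpha u_k^{-1}.
\end{equation}

If the claim fails, pass to a subnet with $\|D_\alpha\|\ge\eps>0$. Fix $\delta>0$, and let $k(\alpha)$ be the least $k$ with $\|t_kD_\alpha\|\le\delta$. Considering the cases $k(\alpha)=1$ and $k(\alpha)>1$, we see from \eqref{e:slow} that
\[
\min\{|t_1|\eps,\ c\delta\}\le\|t_{k(\alpha)}D_\alpha\|\le\delta .
\]
By compactness, along a further subnet,
\[
u_{k(\alpha)}\to u\in S,\qquad t_{k(\alpha)}D_\alpha\to Y,\qquad 0<\|Y\|\le\delta .
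\]
Since $\sigma$ is coarser than $\tau|_G$, the commutators $[g_\alpha,u_{k(\alpha)}]$ converge to $[I,u]=I$ in $\sigma$. By \eqref{e:comm}, they converge to $I+Yu^{-1}\neq I$ in $\tau$. Thus $I+Yu^{-1}\in L(\sigma)\setminus\{I\}$. As $\delta$ is arbitrary and $S^{-1}$ is bounded, the finite set $L(\sigma)$ accumulates at $I$. This contradiction proves the claim.

By linearity, $g_\alpha E_{jn}g_\alpha^{-1}\to E_{jn}$ for every $j\le n$. The $(i,n)$ entry of $g_\alpha E_{jn}g_\alpha^{-1}$ is $\lambda_\alpha(g_\alpha)_{ij}$, where $\lambda_\alpha=(g_\alpha^{-1})_{nn}$. Hence
\[
\lambda_\alpha g_\alpha\to I,\qquad\text{and so}\qquad\lambda_\alpha^n=\det(\lambda_\alpha g_\alpha)\to1 .
\]
It follows that $|\lambda_\alpha|\to1$ and that $(g_\alpha)$ is eventually bounded. It therefore has a convergent subnet, whose limit lies in $L(\sigma)$.

If $L(\sigma)=\{I\}$, apply this to every subnet of $(g_\alpha)$. We conclude that every $\sigma$-null net converges to $I$ in $\tau$, which means that $\sigma=\tau|_G$.
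\end{proof}

\begin{theorem}\label{t:triangular}
Let $\K$ be a local field of any characteristic and let $n\in\N$. Every closed subgroup $G$ of $\SL(n,\K)$ containing $\STP(n,\K)$ is minimal. In particular, $\STP(n,\K)$ and $\SL(n,\K)$ are minimal.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial. Let $n\ge2$ and let $\sigma\subseteq\tau|_G$ be a Hausdorff group topology. Since $G$ is closed, Lemma \ref{l:L} gives $L(\sigma)=L(\sigma)\cap G=\{I\}$. Now apply Proposition \ref{p:key} with $\F=\K$.
\end{proof}

\section{Minimality properties of $\SL(n,\F)$}\label{s:SL}

In this section $\F$ is a subfield of a local field, $\K$ is its closure, and $G=\SL(n,\F)$. If $\F$ is finite or $n=1$, then $G$ is finite, $\mu_n(\K)\subseteq\F$, and the statements below are trivial. So in the proofs we assume that $\F$ is infinite and $n\ge2$. Recall that $\K$ is then a local field and $\overline G=\SL(n,\K)$.

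\begin{lemma}\label{l:nonmin}
If a subgroup $C$ of $Z$ is not contained in $G$, then $G/(C\cap G)$ is not minimal.
\end{lemma}

\begin{proof}
The natural homomorphism from $G/(C\cap G)$ to the Hausdorff group $\SL(n,\K)/C$ is continuous and injective. Choose $z\in C\setminus G$ and a sequence $g_k\to z$ with $g_k\in G$. Its image in $\SL(n,\K)/C$ tends to the identity. Its image in $G/(C\cap G)$ does not, because $g_k$ eventually stays at a positive distance from the finite set $C\cap G$. Pulling back the topology of $\SL(n,\K)/C$ thus gives a strictly coarser Hausdorff group topology on $G/(C\cap G)$.
\end{proof}

\begin{theorem}\label{t:min}
The group $\SL(n,\F)$ is minimal if and only if $\F$ contains every element of prime order of $\mu_n(\K)$.
\end{theorem}

\begin{proof}
Assume that $\F$ contains these elements, and let $\sigma\subseteq\tau|_G$ be a Hausdorff group topology. By Lemma \ref{l:L}, $L(\sigma)$ is normal in $\SL(n,\K)$ and meets $G$ trivially. So $L(\sigma)\subseteq Z$ by Fact \ref{f:JD}. If $L(\sigma)$ were non-trivial, it would have an element of prime order, and this element would lie in $G$. Hence $L(\sigma)=\{I\}$, and $\sigma=\tau|_G$ by Proposition \ref{p:key}.

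Conversely, let $\zeta\in\mu_n(\K)\setminus\F$ have prime order. Then $C=\langle\zeta I\rangle$ meets $G$ trivially, and $G$ is not minimal by Lemma \ref{l:nonmin}.
\end{proof}

The next theorem is not needed for Fermat primes. For $\F=\K$ it says that $\SL(n,\K)$ and $\PSL(n,\K)$ are totally minimal.

\begin{theorem}\label{t:total}
The following are equivalent:
\begin{enumerate}
\item $\SL(n,\F)$ is totally minimal;
\item $\PSL(n,\F)$ is totally minimal;
\item $\mu_n(\K)\subseteq\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Total minimality passes to Hausdorff quotients, so (1) implies (2). Lemma \ref{l:nonmin} with $C=Z$ shows that (2) implies (3).

Assume (3). Let $M$ be a proper closed normal subgroup of $G$, and let $\rho$ be a Hausdorff group topology on $G/M$ coarser than the quotient topology. Denote by $\sigma$ its preimage on $G$. Lemma \ref{l:L} gives $L(\sigma)\cap G=M\ne G$. By Fact \ref{f:JD} we have $L(\sigma)\subseteq Z\subseteq G$, so $L(\sigma)=M$ and this group is finite. A net that $\rho$-converges to the identity lifts to a $\sigma$-null net. By Proposition \ref{p:key}, every subnet of the lift has a further subnet converging to a point of $M$. The original net therefore converges to the identity in the quotient topology. Hence $\rho$ is the quotient topology, and (1) holds.
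\end{proof}

\section{Fermat primes and special linear groups}

\begin{proof}[Proof of Theorem \ref{t:fermat}]
Put $n=p-1$, and let $(\F,\K)$ be either $((\Q,\tau_p),\Q_p)$ or $(\Q(i),\C)$. In both cases $\K$ is the closure of $\F$ and $\mu_n(\K)$ is cyclic of order $n$. For $\Q_p$ this is Hensel's lemma applied to $x^{p-1}-1$. Thus $\mu_n(\K)$ has an element of prime order $\ell$ exactly when $\ell$ divides $n$.

A root of unity in $\Q(i)$ is an algebraic integer, hence an element of $\Z[i]$ of modulus $1$, hence one of $\pm1,\pm i$. So in both cases $\F$ contains the root of unity of order $2$ and no root of unity of odd prime order. By Theorem \ref{t:min}, $\SL(p-1,\F)$ is minimal if and only if $p-1$ has no odd prime divisor, that is, $p=2^k+1$ for some $k\ge1$.

Finally, if $2^k+1$ is prime then $k$ is a power of $2$, since $2^a+1$ is a proper divisor of $2^{ab}+1$ for $a\ge1$ and odd $b>1$. The primes in question are therefore exactly the Fermat primes.
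\end{proof}

\end{document}
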